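\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\T{{\mathcal T}}
\def\l{\lambda}
\newcommand{\vep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\rea}{\operatorname{Re}}
\newcommand{\ima}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Schroedinger equations with tempered potentials]{Spectral measures of Schroedinger equations with tempered potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
We describe the spectral measures of half-line Schroedinger operators whose potentials grow at most polynomially. This is done for locally square integrable potentials and, with the exact order of growth, for smooth ones. It follows that the spectral function of a semibounded operator has a complete asymptotic expansion if and only if the potential is smooth and is $O(x^\vep)$, together with all its derivatives, for every $\vep>0$. We also find which semibounded spectra occur for each order of growth.
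\end{abstract}

\maketitle

\section{Introduction}

A basic task of inverse spectral theory is to recognize a class of differential operators from its spectral data. For Schroedinger operators on a finite interval the answers are simple. Baranov, Belov and Poltoratski \cite{BBP} showed that a de Branges function $E$ comes from an $L^2$ potential exactly when a certain expression, linear in $E$, is square integrable up to a constant. They pointed to the corresponding questions for other classes of equations, including those on the half-line, as largely open.

On the half-line, the Gelfand--Levitan theorem \cite{GL,Mar,Rem} and the theory of the $A$-amplitude \cite{GS} describe the local regularity of the potential. Its size at infinity is harder to detect. The familiar descriptions concern classes with a rigid spectral picture: decaying coefficients \cite{Mar,KS,BD}, periodic potentials \cite{MO}, or perturbations of the harmonic oscillator \cite{CKK}. A mere bound on the growth of the potential allows any spectral type, and we know of no earlier description of a class of this kind. The Gelfand--Levitan equation does not give one directly. As soon as the positive spectrum has a gap, the inverse of the Gelfand--Levitan operator on $[0,x]$ has norm exponentially large in $x$.

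We prove that polynomial growth is nevertheless governed by a linear condition. Apart from a normalization and a tail bound on the negative axis, \emph{the potential lies in a given growth class if and only if the derivative of the cosine transform of the spectral measure lies in the same class}, see Theorem \ref{char}. This holds for potentials whose $L^2$ norms on $[0,x]$ grow polynomially. It also holds for smooth potentials of each fixed order of growth $p\ge0$. These classes contain all polynomials and all potentials that are bounded together with their derivatives.

In the smooth case there is an equivalent condition: the Weyl function keeps its high-energy expansion down to the curves $\ima k=|k|^{-\beta}$, $\beta<2/p$. Such expansions are the hypothesis in Kotani's construction of the KdV flow \cite{Kot}, and sufficient conditions for them are given in \cite{Kot,Zh,KKZ}. Zhang \cite[Section 4]{Zh} asked how to infer the growth and regularity of a potential from this behavior of its Weyl function. Theorem \ref{char} answers the question for complete expansions.

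The main step is an a priori bound, Theorem \ref{apr}. It controls the potential on $[0,X]$ by the high-energy behavior of the Weyl function at distance $1/X$ from the real axis, whatever happens at lower energies. Its closest predecessor is the bound of Lundina and Marchenko \cite{Lun,Mar2} for reflectionless potentials. The proof combines a maximum principle for de Branges functions with trace formulas of the Deift--Trubowitz type \cite{DT,DLT}.

Our first application concerns the spectral function. Galkowski, Parnovski and Shterenberg \cite{GPS} proved that it has a complete asymptotic expansion for every potential on the line that is bounded with all derivatives. We find a necessary and sufficient condition on the half-line: for semibounded operators the expansion exists exactly when all derivatives of the potential grow more slowly than any power. The second application relates the possible growth of the potential to the lengths of the spectral gaps. We do not characterize bounded potentials. Remark \ref{bounded} shows that no estimate of the remainder in the expansion can do so.

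\textbf{Organization of the paper.} Section \ref{prelim} collects standard facts about Weyl functions. Section \ref{main} contains the characterization and the a priori bound. The two applications are given in Sections \ref{asym} and \ref{spec}.

\section{Preliminaries}\label{prelim}

\subsection{Spectral measures and Weyl functions}
A \emph{potential} is a real function $q\in L^1_{loc}[0,\infty)$. We consider the equation
\begin{equation}\label{eq}
-u''+qu=zu,\qquad z=k^2.
\end{equation}
For $z\in\C_+$ we take $k$ in the first quadrant. Let $\theta(x,z)$ be the solution with $\theta(0)=1$, $\theta'(0)=0$. A positive measure $\rho$ on $\R$ is a (Neumann) \emph{spectral measure} of $q$ if
\begin{equation}\label{pars}
\int_\R\Big|\int_0^\infty f(x)\theta(x,\l)\,dx\Big|^2d\rho(\l)=\|f\|_2^2
\end{equation}
for all compactly supported $f\in L^2$. A Herglotz function $m$ is a \emph{Weyl function} of $q$ if the solution $\psi$ with $\psi(0)=1$, $\psi'(0)=m(z)$ satisfies
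\begin{equation}\label{weyl}
\ima z\int_0^\infty|\psi|^2dx\le\ima m(z),\qquad z\in\C_+.
\end{equation}
Spectral measures and Weyl functions correspond to each other by the formula
$$
-\frac1{m(z)}=N(z):=\int_\R\frac{d\rho(\l)}{\l-z},
$$
where the integral converges absolutely, see \cite{Mar,Rem}. They are unique in the limit point case, in particular for semibounded operators. We do not assume the limit point case.

\subsection{De Branges functions and the reflection coefficient}
Extend $q$ by zero to $x<0$, and let $E(x,k)$ be the solution of \eqref{eq} equal to $e^{-ikx}$ for $x\le0$. Up to the factor $i$, this is the function attached in \cite{BBP} to the potential $q(x-\cdot)$ on $[0,x]$. It is entire in $k$, is $O(e^{x|\ima k|})$, and satisfies $E(x,-\bar k)=\overline{E(x,k)}$. The Volterra equation gives
\begin{equation}\label{volt}
|E(x,k)-e^{-ikx}|\le\frac{2\|q\|_{L^1(0,x)}}{|k|}\,e^{x|\ima k|},\qquad |k|\ge\|q\|_{L^1(0,x)}.
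\end{equation}
Fix a Weyl function and put
$$
R(k)=\frac{ik-m(k^2)}{ik+m(k^2)},\qquad\text{so that}\qquad
(1+R)\psi=E(\cdot,-k)+R\,E(\cdot,k).
$$
Since $|ik+m|\ge\rea k+\ima m$, we obtain from \eqref{weyl} that
\begin{equation}\label{psi}
|R(k)|\le4,\qquad \int_0^\infty|E(x,-k)+R(k)E(x,k)|^2dx\le\frac4{\ima k}
\end{equation}
whenever $0<\ima k\le\rea k$.

At each $x\ge0$ the functions $m_+=\psi'/\psi$ and $m_-=-E'/E$ are Herglotz in $z$. So is the diagonal Green function $G_x=-1/(m_++m_-)$, and
\begin{equation}\label{green}
G_x(z)=\frac i{2k}\big(E(x,k)E(x,-k)+R(k)E(x,k)^2\big)=\int_\R\frac{d\nu_x(\l)}{\l-z}
\end{equation}
with a positive measure $\nu_x$. The function $G_x-E^2G_0$ is analytic and real on the negative $z$-axis. Hence
\begin{equation}\label{neg}
d\nu_x(\l)=E(x,i\sqrt{|\l|})^2\,d\nu_0(\l),\qquad\l<0.
\end{equation}

\subsection{Local asymptotics}\label{local}
Give $q^{(j)}$ the weight $j+2$. The WKB approximations for a smooth potential are
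\begin{equation}\label{wkb}
v_n=P_n^{-1/2}\exp\Big(i\int_0^xP_n\Big),\qquad P_n=k+\sum_{j=1}^np_jk^{1-2j},
\end{equation}
where $p_j$ is a universal real differential polynomial in $q$ of weight $2j$. If $q^{(j)}=O(K^{j+2})$ for each $j$ and $K/|k|$ is small, then
\begin{equation}\label{res}
-v_n''+(q-k^2)v_n=O(K^{2n+2}|k|^{-2n})\,v_n.
\end{equation}

We recall what happens as $z\to i\infty$, see \cite{At,CG,GS}. For every potential and every Weyl function,
$$
m_\pm=ik-\int_0^1e^{2ikt}q(x\pm t)\,dt+o(1/k)
$$
locally uniformly in $x$. Consequently, for fixed $s>0$ and $w=\sqrt{s^2-z}$ (the principal branch),
\begin{equation}\label{first}
2wG_x\to1\ \text{ for each }x,\qquad w^2(2wG_x-1)\to\frac{s^2-q}2\ \text{ in }L^1_{loc}.
\end{equation}
If $q\in C^\infty[0,\infty)$, then $m=v_n'(0)/v_n(0)+O(k^{-2n})$. If $q$ is smooth near $x$, then
\begin{equation}\label{gj}
2wG_x\sim\sum_{j\ge0}g_j(x,s)w^{-2j},\qquad g_0=1,\quad g_1=\frac{s^2-q}2.
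\end{equation}
For $j\ge2$, the expression $g_j+2^{1-2j}q^{(2j-2)}$ is a universal polynomial of weight $2j$ in $s^2,q,\dots,q^{(2j-4)}$, where $s^2$ has weight $2$.

\section{The characterization}\label{main}

\subsection{The Gelfand--Levitan function}
From now on $\rho$ is a positive measure with $\int(1+|\l|)^{-1}d\rho<\infty$, and $\rho_-=\rho((-\infty,0))$. Define an even measure $\mu$ on $\R$ by $\mu([-t,t])=\rho([0,t^2])$. For $q=0$ we have $d\mu=dt/\pi$. Put
$$
\phi(x)=\int_\R\cos(xt)\Big(d\mu(t)-\frac{dt}\pi\Big)
$$
in the sense of tempered distributions. We shall use the two conditions
\begin{equation}\label{F}
\phi(x)=-\rho_-+\int_0^{|x|}a(t)\,dt,\qquad a\in L^1_{loc}[0,\infty),
\end{equation}
\begin{equation}\label{tail}
\rho((-\infty,-\kappa^2])=O\big(\exp(-\kappa^{1+\beta})\big),\qquad\kappa\to\infty.
\end{equation}
The exponent $\beta$ is always positive. Under these conditions the function
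$$
\phi(x)+\int_{\l<0}\cosh(x\sqrt{|\l|})\,d\rho(\l)
$$
is locally absolutely continuous and vanishes at $0$. Thus the Gelfand--Levitan theorem takes the following form (see \cite{Rem} for existence, and \cite{LG,Mar} for smoothness).

\begin{theorem}\label{gl}
Suppose that $\rho$ satisfies \eqref{F} and \eqref{tail}, and that no nonzero function $\int_0^bf(x)\cos(x\sqrt\l)\,dx$, with $b<\infty$ and $f\in L^2(0,b)$, vanishes $\rho$-a.e. Then $\rho$ is a spectral measure of a unique potential $q$. If $a\in C^\infty[0,\infty)$, then $q\in C^\infty[0,\infty)$.
\end{theorem}

\subsection{Main theorem}
Let $\T$ be the class of real functions $f\in L^2_{loc}[0,\infty)$ such that
$$
\int_0^xf^2=O(x^A),\qquad x\to\infty,
$$
for some $A$. For $0\le p<\infty$, let $S_p$ be the class of real $f\in C^\infty[0,\infty)$ such that
$$
f^{(j)}(x)=O\big(x^{p(1+j/2)+\vep}\big)\qquad\text{for all }j\ge0,\ \vep>0.
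$$
Equivalently, $f^{(j)}(x)=O(x^{(j+2)/\beta})$ for all $j$ and all $\beta<2/p$, where $2/0=\infty$. This is the scaling of \eqref{eq}: a potential of size $x^p$ may oscillate with frequency $x^{p/2}$. Finally, put
$$
\Omega_\beta=\{k:\ |k|^{-\beta}\le\ima k\le\rea k\}.
$$

\begin{theorem}\label{char}
1. The measure $\rho$ is a spectral measure of a potential $q\in\T$ if and only if \eqref{F} holds with $a\in\T$ and \eqref{tail} holds for some $\beta>0$.

2. For $0\le p<\infty$ the following are equivalent:
\begin{itemize}
\item[(a)] $\rho$ is a spectral measure of a potential $q\in S_p$;
\item[(b)] \eqref{F} holds with $a\in S_p$, and \eqref{tail} holds for all $\beta<2/p$;
\item[(c)] for all $\beta<2/p$, condition \eqref{tail} holds and there is a complete asymptotic expansion with real coefficients
\begin{equation}\label{exp}
N(k^2)\sim\frac ik\Big(1+\sum_{j\ge2}c_j(ik)^{-j}\Big),\qquad k\to\infty,\ k\in\Omega_\beta.
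\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
The spectral measures of each class form a convex set. Moreover, one may change $\rho$ arbitrarily on a bounded interval, keeping its mass there, without leaving the class.
\end{remark}

\begin{remark}
If $\supp\rho$ is bounded below and \eqref{exp} holds for a single $\beta$, the proof gives $q^{(j)}(x)=O(x^{(j+2)/\beta})$, with no loss of $\vep$. The KdV equation corresponds in \cite{Kot} to $\beta=2$, which therefore forces $q(x)=O(x)$.
\end{remark}

\subsection{Preliminary estimates}
Let $N_+$ be the Cauchy transform of $\rho|_{[0,\infty)}$, and put
$$
B(k)=ik-k^2N_+(k^2)+\rho_-,\qquad k\in\C_+.
$$
This function is analytic, $B(-\bar k)=\overline{B(k)}$, and
\begin{equation}\label{triv}
|B(k)|\lesssim(1+|k|)^4(\ima k)^{-2}.
\end{equation}
Direct computation gives
\begin{equation}\label{BN}
ik-k^2N(k^2)=B(k)-\int_{\l<0}\frac{\l\,d\rho(\l)}{\l-k^2},
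\end{equation}
\begin{equation}\label{pois}
\mathcal P(k):=\int_\R\frac{\ima k}{|t-k|^2}\,d\mu(t)=1+\rea\frac{B(k)-\rho_-}{-ik}.
\end{equation}
Under \eqref{tail}, the integral in \eqref{BN} is $O(k^{-2})$ for $0<\ima k\le\rea k$, and has a complete expansion in powers of $k^{-2}$ there.

\begin{lemma}\label{lin}
1. Condition \eqref{F} holds with $a\in\T$ if and only if $\|B(\cdot+i\eta)\|_{L^2(\R)}=O(\eta^{-A})$ as $\eta\to0$, for some $A$. In this case also $\sup_{\ima k\ge\eta}|B|=O(\eta^{-A'})$ for some $A'$.

2. Condition \eqref{F} holds with $a\in S_p$ if and only if $B\sim\sum_{j\ge1}b_j(ik)^{-j}$, with real $b_j$, in each $\Omega_\beta$, $\beta<2/p$.
\end{lemma}

\begin{proof}
By \eqref{pois}, the real part of $(B-\rho_-)/(-ik)$ is the Poisson integral of $\pi\,d\mu-dt$, and the function is real on the imaginary axis. Hence $\phi$ equals a given even continuous function $f$ of polynomial growth if and only if $(B-\rho_-)/(-ik)=\int_0^\infty e^{ikx}f\,dx$. For $a\in\T$, condition \eqref{F} is thus equivalent to
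\begin{equation}\label{lap}
B(k)=\int_0^\infty e^{ikx}a(x)\,dx.
\end{equation}
If $B$ is square integrable on the line $\ima k=\eta$, then by \eqref{triv} it belongs to $H^2$ above this line. Statement 1 now follows from the Paley--Wiener theorem, because $a\in\T$ means that $\|e^{-\eta x}a\|_2$ grows at most like a power of $1/\eta$.

Let $a\in S_p$ and $\beta<\beta'<2/p$. After $n$ integrations by parts in \eqref{lap}, the remainder in $\Omega_\beta$ is $O(|k|^{-n+\beta+(n+2)\beta/\beta'})$. The exponent tends to $-\infty$ with $n$, so $B$ has the required expansion.

Conversely, assume the expansion. Formula \eqref{pois} at $k=r+ir$ gives $\mu([-r,r])\lesssim r$ for $r\ge1$. Splitting $N_+(k^2)=\int(t^2-k^2)^{-1}d\mu(t)$ at $|t|=4K$, we find
$$
\int_{-K}^K|B(t+i\eta)|\,dt\lesssim K^2\log(2K/\eta),\qquad\eta\le1\le K.
$$
Choose a real linear combination $r_n$ of $(1-ik)^{-j}$, $1\le j\le n$, with $B-r_n=O(|k|^{-n-1})$ in $\Omega_\beta$. By symmetry and the Phragm\'en--Lindel\"of principle, the same bound holds in every half-plane $\ima k\ge\eta>0$. So \eqref{lap} holds with $a=e^{-x}Q_n+a_n$, where $Q_n$ is a polynomial and $a_n\in C^{n-1}$ is the inverse transform of $B-r_n$. For large $x$, invert along $\ima k=1/x$ and split the integral at $K=x^{1/\beta}$. For $j<n$ this gives
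$$
|a_n^{(j)}(x)|\lesssim\int_{\ima k=1/x}|k|^j|B-r_n|\,|dk|\lesssim K^{j+2}\log(Kx).
$$
Since $n$ and $\beta<2/p$ are arbitrary, $a\in S_p$.
\end{proof}

The next lemma solves the direct problem. Its proof uses standard methods; compare \cite{Kot,Zh,KKZ}.

\begin{lemma}\label{dir}
Let $\rho$ be a spectral measure of $q$. If $q\in S_p$, then condition {\rm(c)} holds. If $q\in\T$, then for some $\beta>0$ we have \eqref{tail} and
\begin{equation}\label{born}
B(k)=-\int_0^\infty e^{2ikx}q(x)\,dx+O(|k|^{-3/4}),\qquad k\to\infty,\ k\in\Omega_\beta.
\end{equation}
\end{lemma}

\begin{proof}
Let $r$ be large and $X=r^{\beta'}$, where $\beta<\beta'$ are chosen as follows. If $q\in S_p$, take any $\beta<\beta'<2/p$. Then $q^{(j)}=O(K^{j+2})$ on $[0,X]$, with $K=r^{1-\delta}$ for some $\delta>0$. If $q\in\T$, take $\beta'$ so small that $\|q\|_{L^1(0,X)}\le r^{1/8}$.

In both cases $\theta(x,\l)\ge\frac12\cosh(rx/2)$ for $\l\le-r^2$ and $x\le X$. This follows by comparison in the first case and from the Volterra equation in the second. Applying \eqref{pars} to the indicator of $[X-1,X]$, we get $\rho((-\infty,-r^2])\lesssim e^{-r(X-1)}$. This proves \eqref{tail}.

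Now let $k\in\Omega_\beta$, $|k|=r$, and let $v$ be an approximate solution on $[0,X]$ with $v(0)=1$. Cut it off smoothly on $[X-1,X]$ and apply Green's formula with $\psi$. By \eqref{weyl},
\begin{equation}\label{comp}
|m-v'(0)|\lesssim\Big(\|-v''+(q-z)v\|_{L^2(0,X)}+\max_{[X-1,X]}(|v|+|v'|)\Big)\Big(\frac{|m|}{\ima z}\Big)^{1/2}.
\end{equation}
Here $\ima z\gtrsim r^{1-\beta}$. Thus, if $v'(0)=O(r)$ and the first factor on the right is $O(r^{-M})$ with $M$ large, then $m=O(r)$ and $m-v'(0)=O(r^{-M+\beta/2})$.

For $q\in S_p$ take $v=v_n/v_n(0)$. Since the $p_j$ are real, $\ima P_n=(1+O(K^2/r^2))\ima k$. Hence $|v|+|v'|/r\lesssim e^{-x\ima k/2}$, while $X\ima k\ge r^{\beta'-\beta}$. By \eqref{res}, $M$ can be made arbitrarily large by the choice of $n$. This gives \eqref{exp}.

For $q\in\T$ take the exact solution $v=e^{ikx}y(x)/y(0)$, where
$$
y(x)=1+\int_x^X\frac{e^{2ik(t-x)}-1}{2ik}\,q(t)y(t)\,dt.
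$$
Then $y=1+O(r^{-7/8})$ and $y'(x)=-\int_x^Xe^{2ik(t-x)}qy\,dt$. So \eqref{comp} yields
$$
m=ik-\int_0^Xe^{2ikx}q\,dx+O(r^{-3/4}).
$$
The corresponding integral over $[X,\infty)$ is $O(r^{-\infty})$. Since $ik-k^2N=ik(m-ik)/m$, formula \eqref{born} follows from \eqref{BN}.
\end{proof}

We also need to pass from $\rho$ to the measures in \eqref{green}.

\begin{lemma}\label{transfer}
Let a spectral measure $\rho$ of $q$ satisfy \eqref{F} with $a\in\T$, and \eqref{tail}. Let $d\ge0$, and let $\tilde q$ be a potential with $\tilde q(x+d)=q(x)$ for $x\ge0$. Give it the Weyl function obtained by continuing $\psi$. Then its measure $\tilde\nu_0$ satisfies \eqref{tail} with every exponent smaller than $\beta$.
\end{lemma}

\begin{proof}
By \eqref{volt} and \eqref{neg} it suffices to consider $\tilde\nu_d$. Its Cauchy transform is $G=N/(1-m_-N)$. Near the far negative $z$-axis, $m_-=ik+O(1)$ is analytic, and it is real on the axis.

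Let $I=[-\kappa^2-1,-\kappa^2]$, $J=[-\kappa^2-3,-\kappa^2+2]$ and $y=\exp(-\kappa^{1+\beta}/3)$. For large $\kappa$ we have $\rho(J)\le y^2$. Let $N_1$ be the Cauchy transform of $\rho|_{\R\setminus J}$. By \eqref{tail} and the boundedness of $B$ in $\ima k\ge1$, we have $N_1=1/\kappa+O(\kappa^{-2})$ in the complex $1$-neighborhood of $I$. So $G_1=N_1/(1-m_-N_1)$ is bounded and analytic there, and real on $I$.

On $I+iy$ we therefore have $|\ima G_1|\lesssim y$ and $|G-G_1|\lesssim|N-N_1|\le y$. Hence
$$
\tilde\nu_d(I)\lesssim\int_I\ima G(\l+iy)\,d\l\lesssim y.
$$
It remains to sum over adjacent unit intervals.
\end{proof}

\subsection{An a priori bound}
In this subsection all implied constants are absolute, or depend only on the integers $j$ and $n$.

\begin{theorem}\label{apr}
There is an absolute constant $c_0>0$ with the following property. Let $q$ be a potential with a Weyl function, let $X,K\ge1$, and suppose that
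\begin{equation}\label{H}
|R(t+i/X)|\le c_0,\qquad\nu_0((-\infty,-t^2])\le e^{-7Xt}\qquad\text{for all }t\ge K.
\end{equation}

1. If $D^2=\int_K^\infty|tR(t+i/X)|^2dt<\infty$, then
$$
\|q\|_{L^2(0,X)}\le C\big(XK(1+D)\big)^5.
$$

2. Suppose that $q$, extended by zero, is smooth on $\R$, and that for some $n\ge1$
\begin{equation}\label{small}
|R(t+i/X)|\le(XK)^{-2}(K/t)^{2n+1},\qquad t\ge K.
\end{equation}
Then $|q^{(j)}(x)|\le C_nK^{j+2}$ for $0\le x\le X$ and $0\le j\le2n-2$.
\end{theorem}

Nothing is assumed about the energies in $(-K^2,K^2)$. We write
$$
\eta=1/X,\qquad\Lambda=4K+\|q\|_{L^1(0,X)},\qquad\Pi=\{\rea k\ge2K,\ 0\le\ima k\le\eta\}.
$$
The solutions $E(x,k)$ may be exponentially large for $|k|<K$. The following key lemma shows that this has no effect on $\Pi$.

\begin{lemma}\label{mean}
If $c_0$ is small enough, then \eqref{H} implies
$$
\int_0^X|E(x,k)|^2dx\lesssim X,\quad k\in\Pi;\qquad
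\int_0^X|E(x,i\kappa)|^2dx\lesssim Xe^{6X\kappa},\quad\kappa\ge K.
$$
\end{lemma}

\begin{proof}
Put
$$
U(k)=\frac1K\int_K^{2K}\rea\sqrt{s^2-k^2}\,ds.
$$
This function is symmetric in both axes and harmonic off the real rays $\{|t|\ge K\}$. It vanishes for real $|t|\ge2K$, and $|\ima k|\le U(k)\le|\ima k|+2K$. Thanks to the averaging in $s$, it is Lipschitz with an absolute constant $L$:
$$
|\nabla U(k)|\le\frac1K\int_K^{2K}\frac{|k|\,ds}{\big||k|^2-s^2\big|^{1/2}}\le L.
$$

Let $F(k)=\|E(\cdot,k)\|_{L^2(0,X)}$. The function $\log F(k)-XU(k+i\eta)$ is continuous and bounded above in $\C$. It is subharmonic off the rays $\{t-i\eta:|t|\ge K\}$. By the maximum principle, its supremum over $\C$, which we call $\log M$, equals its supremum over these rays.

For $t\ge K$, apply \eqref{psi} at $k=t+i\eta$:
\begin{align*}
F(t-i\eta)=F(-t-i\eta)&\le2\sqrt X+c_0F(t+i\eta)\\
&\le2\sqrt X+c_0Me^{XU(t+2i\eta)}\le\big(2\sqrt X+c_0e^{2L}M\big)e^{XU(t)}.
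\end{align*}
Thus $M\le2\sqrt X+c_0e^{2L}M$. With $c_0=e^{-2L}/2$ we obtain $F(k)\le4\sqrt Xe^{XU(k+i\eta)}$ for all $k$. Both estimates follow.
\end{proof}

\begin{corollary}\label{point}
Assume \eqref{H}, and let $T_j(x)=\int_{\l\le-K^2}|\l|^jd\nu_x(\l)$. For $0\le x\le X$ and $k\in\Pi$,
$$
|E(x,k)|^2\lesssim X\Lambda,\qquad T_j(x)\lesssim X\Lambda K^{2j}e^{-XK},\qquad\int_0^XT_j\lesssim XK^{2j}.
$$
\end{corollary}

\begin{proof}
Let $u$ solve \eqref{eq}, and let $I\subset[0,X]$ have length $\ell=\frac14(\Lambda+|k|)^{-1}$. On $I$ the function $u$ differs from its linear interpolant by at most $\frac\ell4\int_I|u''|\le\frac1{10}\max_I|u|$. Hence
$$
\max_I|u|^2\lesssim(\Lambda+|k|)\int_I|u|^2.
$$
With Lemma \ref{mean} this gives the first bound for $|k|\le\Lambda$. For $|k|>\Lambda$ use \eqref{volt}.

We also get $|E(x,i\kappa)|^2\lesssim X(\Lambda+\kappa)e^{6X\kappa}$ for $\kappa\ge K$. The bounds for $T_j$ follow from this, Lemma \ref{mean}, \eqref{neg} and \eqref{H}, by summing over intervals of length $1/X$ in $\kappa$.
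\end{proof}

Next we derive the trace formulas. For $2K\le s\le3K$, let $\gamma_s\subset\Pi$ be the path that goes from $s$ up to $s+i\eta$ and then horizontally to $+\infty+i\eta$. Consider on $\gamma_s$ the complex measure
$$
\frac i{2\pi}\,\frac{R(k)E(x,k)^2}{\sqrt{k^2-s^2}}\,dk.
$$
Let $\omega_x$ be its image under $k\mapsto k^2$, plus the conjugate measure on the conjugate curve.

\begin{lemma}\label{trace}
For $\zeta=iy$ with $y$ large,
\begin{equation}\label{rep}
\frac{G_x(\zeta)}{\sqrt{s^2-\zeta}}=\int_{\l<s^2}\frac{d\nu_x(\l)}{\sqrt{s^2-\l}\,(\l-\zeta)}+\int\frac{d\omega_x(z)}{z-\zeta}.
\end{equation}
\end{lemma}

\begin{proof}
Denote the left side by $H(\zeta)$, $\zeta\in\C_+$. By \eqref{psi} and \eqref{green}, $G_x$ is locally bounded up to $(0,\infty)$, so the singularity of $H$ at $s^2$ is integrable. On $(-\infty,s^2)$ the distributional boundary value of $\ima H$ is $\pi\,d\nu_x/\sqrt{s^2-\l}$. At $\l=k^2>s^2$ it equals
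$$
-\frac{\ima(RE^2)}{2k\sqrt{k^2-s^2}},
$$
because $E(x,k)E(x,-k)$ is real for real $k$.

Subtract from $H$ the Cauchy integral of this boundary value divided by $\pi$. The difference extends by reflection to an entire function. It is $O((1+|\zeta|)^C|\ima\zeta|^{-C'})$, so it is a polynomial. It tends to zero along the imaginary axis, so it vanishes.

Finally, write the imaginary part of $RE^2$ as a sum of two conjugate terms, and move the integration from $[s,\infty)$ to $\gamma_s$. This is allowed since $RE^2$ is bounded and analytic inside $\Pi$.
\end{proof}

Put
$$
A_j(x,s)=\int_{\l<s^2}(s^2-\l)^{j-1/2}d\nu_x,\qquad
I_j(x,s)=-\frac1\pi\ima\int_{\gamma_s}\frac{(s^2-k^2)^jRE^2}{\sqrt{k^2-s^2}}\,dk.
$$
Since $\nu_x$ is positive,
\begin{equation}\label{pos}
0\le A_j\lesssim K^{2j}A_0+T_j.
\end{equation}
Expand \eqref{rep} in powers of $w^{-2}$, where $w^2=s^2-\zeta$. The ratio $w^2/(z-\zeta)$ is bounded for $z\in\R\cup\supp\omega_x$ and tends to $1$ pointwise. Comparing with \eqref{gj}, we obtain
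\begin{equation}\label{sum}
\tfrac12g_j(x,s)=A_j(x,s)+I_j(x,s),
\end{equation}
provided the integral defining $I_j$ converges absolutely and $q$ is smooth. For $j=0$ smoothness is not needed, by \eqref{first}. The cases $j=1$ and $j=0$ are versions of the trace formula of \cite{DT} and of the constraint in \cite{DLT}.

\medskip
\noindent\emph{Proof of Theorem \ref{apr}.}
\textbf{Statement 1.} Take $s=2K$ and put $Y=XK(1+D)$. We have
$$
\int_{\gamma_s}|R|\,|k^2-s^2|^{-1/2}|dk|\lesssim1+D,
$$
so \eqref{sum} holds for $j=0$. By Lemma \ref{mean}, Corollary \ref{point} and \eqref{pos},
\begin{equation}\label{A1}
\int_0^XA_1\,dx\lesssim XK^2(1+D),\qquad A_1\lesssim X\Lambda K^2(1+D).
\end{equation}
Combining \eqref{rep} with the case $j=0$ of \eqref{sum}, we get
$$
\frac{w^2}2(2wG_x-1)=\int_{\l<s^2}\sqrt{s^2-\l}\,\frac{w^2\,d\nu_x(\l)}{\l-\zeta}+\int(s^2-z)\frac{w^2\,d\omega_x(z)}{z-\zeta}.
$$
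Let $\zeta\to i\infty$. By \eqref{first}, the left side tends to $(s^2-q)/4$ in $L^1(0,X)$.

On the part of $\gamma_s$ where $\rea k>\Lambda$, use \eqref{volt} to write $E^2=e^{-2ikx}+O(\Lambda/|k|)$. By Plancherel's theorem and dominated convergence, the contribution of $e^{-2ikx}$ converges in $L^2(0,X)$ to a function $b$ with $\|b\|_2\lesssim D$. The error contributes at most $C\Lambda\int_\Lambda^\infty|R(t+i\eta)|\,dt\lesssim D\sqrt\Lambda$. Hence, almost everywhere on $[0,X]$,
\begin{equation}\label{qq}
|q|\lesssim K^2+A_1+|b|+D\sqrt\Lambda+\int_{\gamma_s\cap\{\rea k\le\Lambda\}}|kR|\,|E|^2\,|dk|.
\end{equation}
The integral of $|kR|$ over the last path is $O(K+D\sqrt\Lambda)$. Integrating \eqref{qq} in $x$ and using Lemma \ref{mean} and \eqref{A1}, we find
$$
\Lambda\lesssim XK^2(1+D)+XD\sqrt\Lambda.
$$
Thus $\Lambda\lesssim Y^2$. Now Corollary \ref{point} and \eqref{A1} turn \eqref{qq} into $|q|\lesssim|b|+Y^4$, which proves the statement.

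\smallskip
\textbf{Statement 2.} By \eqref{small}, formula \eqref{sum} holds for $j\le n$. By Lemma \ref{mean}, $\int_0^X|I_j|\,dx\lesssim XK^{2j}$. The cases $j=0,1$, together with \eqref{pos} and Corollary \ref{point}, give $\Lambda\lesssim XK^2$. So the same corollary yields
\begin{equation}\label{crude}
|E(x,k)|^2\lesssim(XK)^2\quad(k\in\Pi),\qquad T_j(x)\lesssim K^{2j}.
\end{equation}

Fix $x\in[0,X]$. By \eqref{small} and \eqref{crude}, the horizontal part of $\gamma_s$ contributes $O(K^{2j})$ to $I_j$. On the vertical part $R$ need not be small, and we average in $s$ with the probability density
$$
\chi(s)=6K^{-3}(s-2K)(3K-s),\qquad2K\le s\le3K.
$$
The averaged vertical contribution is at most
$$
\int_0^\eta y^{j-1/2}\,\Big|\int_{2K}^{3K}\chi(s)\,(RE^2)(s+iy)\,(2s+iy)^{j-1/2}ds\Big|\,dy.
$$
In the inner integral, replace the segment by the other three sides of the rectangle of height $\eta-y$ above it. On the top side $|RE^2|\lesssim1$, by \eqref{small} and \eqref{crude}. On the two lateral sides $|RE^2|\lesssim(XK)^2$, while $\int|\chi|\,|ds|\lesssim(\eta/K)^2=(XK)^{-2}$. So the inner integral is $O(K^{j-1/2})$, and
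$$
\Big|\int\chi(s)I_j(x,s)\,ds\Big|\lesssim K^{2j},\qquad j\le n.
$$

Since $g_0=1$, formula \eqref{sum} gives $\int\chi A_0\,ds\lesssim1$. By \eqref{pos} and \eqref{crude}, $\int\chi A_j\,ds\lesssim K^{2j}$. Therefore
$$
\Big|\int\chi(s)g_j(x,s)\,ds\Big|\lesssim K^{2j},\qquad j\le n,\ 0\le x\le X.
$$
For $j=1$ this says that $|q|\lesssim K^2$. Suppose the required bounds hold up to order $2j-4$. The form of $g_j$ then gives the bound for $q^{(2j-2)}$. Landau's inequality on intervals of length $1/K$ gives it for $q^{(2j-3)}$. Induction completes the proof. \qed

\subsection{Proof of Theorem \ref{char}}
Conditions (b) and (c) are equivalent by Lemma \ref{lin} and \eqref{BN}.

\medskip
\noindent\textbf{Necessity.}
Lemma \ref{dir} shows that (a) implies (c). If $q\in\T$, the same lemma gives \eqref{tail}. On the line $\ima k=\eta$, use \eqref{born} and Plancherel's theorem for $|\rea k|\ge\eta^{-1/\beta}$, and \eqref{triv} elsewhere. This gives $\|B(\cdot+i\eta)\|_2=O(\eta^{-A})$, and Lemma \ref{lin} applies.

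\medskip
\noindent\textbf{Existence of the potential.}
Assume \eqref{tail}, and \eqref{F} with $a\in\T$. Comparison of Poisson kernels shows that
\begin{equation}\label{gap}
\dist(t,\supp\mu)\ge3\eta\quad\Longrightarrow\quad\mathcal P(t+i\eta)\le\tfrac23\,\mathcal P(t+3i\eta).
\end{equation}
By \eqref{pois} and Lemma \ref{lin}, $\mathcal P\to1$ at infinity on each horizontal line. Hence $\dist(t,\supp\mu)\to0$ as $t\to\infty$, and no nonzero entire function of exponential type vanishes on $\supp\mu$. By Theorem \ref{gl}, $\rho$ is a spectral measure of a potential $q$. This potential is smooth if $a\in S_p$.

\medskip
\noindent\textbf{Sufficiency in statement 1.}
With $B_0=ik-k^2N(k^2)$ we have $R=B_0/(B_0-2ik)$. By Lemma \ref{lin} and \eqref{BN}, the $L^2$ and $L^\infty$ norms of $B_0(t+i/X)$ over $t\ge1$ are $O(X^A)$ for some $A$. Take $K=X^{A_1}$ with $A_1$ large. Then \eqref{H} holds for large $X$; its second part follows from Lemma \ref{transfer} with $d=0$. Also $D=O(X^A)$. Theorem \ref{apr} gives $q\in\T$.

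\medskip
\noindent\textbf{Sufficiency in statement 2.}
Assume (b) and (c). Choose a smooth potential $\tilde q$ that vanishes near $0$ and satisfies $\tilde q(x+1)=q(x)$ for $x\ge0$. With the Weyl function of Lemma \ref{transfer}, its reflection coefficient is
$$
\tilde R(k)=-\frac{\tilde E'(1,-k)-m(k^2)\tilde E(1,-k)}{\tilde E'(1,k)-m(k^2)\tilde E(1,k)}.
$$
Fix $\beta<2/p$, and let $k\to\infty$ in $\Omega_\beta$ with $\ima k\le1$. By WKB on the compact interval $[0,1]$, we have $|\tilde E(1,\pm k)|\asymp1$ and
$$
\frac{\tilde E'(1,k)}{\tilde E(1,k)}=-ik+O(1),\qquad
\frac{\tilde E'(1,-k)}{\tilde E(1,-k)}=\frac{v_n'(0)}{v_n(0)}+O(k^{-2n}),
$$
where $v_n$ is built from $q$. By (c), $m$ has a complete expansion in $\Omega_\beta$. Its coefficients can be read off on the ray $\arg k=\pi/4$, so they are the WKB coefficients from Subsection \ref{local}. Thus $\tilde R(k)=O(|k|^{-\infty})$.

Put $K=X^{1/\beta}$. Then $t+i/X\in\Omega_\beta$ for $t\ge K$. So for each $n$ and all large $X$, the function $\tilde R$ satisfies \eqref{small} and the first part of \eqref{H}. By Lemma \ref{transfer}, $\tilde\nu_0$ satisfies \eqref{tail} with an exponent larger than $\beta$, which gives the second part of \eqref{H}. Theorem \ref{apr} yields
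$$
\max_{[0,X]}|\tilde q^{(j)}|=O(X^{(j+2)/\beta}),\qquad j\ge0.
$$
Hence $q\in S_p$. \qed

\section{Asymptotics of the spectral function}\label{asym}

For $p=0$ the characterization can be stated in terms of the spectral function itself.

\begin{theorem}\label{gps}
A positive measure $\rho$ on $\R$ is a spectral measure of a potential $q\in S_0$ if and only if it satisfies \eqref{tail} for all $\beta$ and has a complete asymptotic expansion
\begin{equation}\label{full}
\rho((-\infty,\l])\sim\frac2\pi\sqrt\l+\sum_{j\ge1}d_j\l^{1/2-j},\qquad\l\to+\infty.
\end{equation}
In particular, a semibounded operator with a locally integrable potential satisfies \eqref{full} if and only if $q$ is smooth and $q^{(j)}(x)=O(x^\vep)$ for all $j\ge0$ and $\vep>0$.
\end{theorem}

\begin{proof}
By Theorem \ref{char}, we must show that \eqref{full} is equivalent to \eqref{F} with $a\in S_0$.

\smallskip
\noindent\textbf{If:} By \eqref{full} and Borel's lemma, $d\mu-dt/\pi=W\,dt+d\sigma$. Here $W$ is smooth and even, $W\sim\sum_{j\ge1}d_j't^{-2j}$, $\int W=-\rho_-$, and $\sigma(t)=O(|t|^{-\infty})$.

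The Fourier transform $\widehat W$ is continuous, equals $-\rho_-$ at $0$, and has bounded derivatives of all orders on $[0,\infty)$. To see this, subtract from $W$ finite combinations of $(1+t^2)^{-j}$.

The transform of $d\sigma$ is smooth and vanishes at $0$. Split $\sigma$ by a smooth cutoff at scale $K\ge1$. Since $\mu$ is positive, the inner part has total variation $O(K)$. Hence, for every $M$,
$$
\big|(\widehat{d\sigma})^{(j)}(x)\big|\lesssim K^{j+1}+(1+|x|)K^{-M}.
$$
Taking $K=x^\vep$, we obtain \eqref{F} with $a\in S_0$.

\smallskip
\noindent\textbf{Only if:} Let $\chi\in C_0^\infty(\R)$ be even and equal to $1$ near $0$, and define $W$ by $\widehat W=\chi\phi$. Integration by parts gives $W\sim\sum_{j\ge1}d_j't^{-2j}$, and $\int W=\phi(0)=-\rho_-$. It suffices to prove that the measure $d\sigma=d\mu-(1/\pi+W)\,dt$ satisfies $\sigma([-t,t])=O(t^{-\infty})$.

Its Fourier transform $h=(1-\chi)\phi$ is smooth, vanishes near $0$, and is $O(x^2)$ with all derivatives. Let $f\in C_0^\infty(-1,1)$ be an even probability density, and put $f_\delta=\delta^{-1}f(\cdot/\delta)$ for $\delta\le1$. Integrating by parts $n$ times, we get
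$$
\int(\mathbf 1_{[-r,r]}*f_\delta)\,d\sigma=\frac1\pi\int_\R\sin(rx)\,\hat f(\delta x)\frac{h(x)}x\,dx=O(r^{-n}\delta^{-2}).
$$
For $r=t\pm\delta$ these test functions lie above and below $\mathbf 1_{[-t,t]}$. As $\mu$ is positive and $W$ is bounded, $\sigma([-t,t])=O(\delta+t^{-n}\delta^{-2})$. Take $\delta=t^{-n/3}$.
\end{proof}

\begin{remark}
Consider a semibounded operator on the line with a smooth potential that belongs to $S_0$ on both half-lines. Both Weyl functions at a point $x$ have complete expansions in every $\Omega_\beta$. So twice the measure of the diagonal Green function satisfies (c) with $p=0$, and hence \eqref{full}. This extends the on-diagonal expansion of \cite{GPS}, at each fixed point, to such potentials.
\end{remark}

\begin{remark}\label{bounded}
No condition on the size of the remainder in \eqref{full} implies that $q$ is bounded. Indeed, let $\delta(\l)>0$ be decreasing and $O(\l^{-\infty})$. Take a sufficiently fine locally finite partition of $[0,\infty)$, and concentrate the free spectral mass of each interval at one of its points. The resulting measure satisfies $|\rho((-\infty,\l])-\frac2\pi\sqrt\l|\le\delta(\l)$. Its potential lies in $S_0$ but is unbounded, because the spectrum is discrete.
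\end{remark}

\section{Distribution of the spectrum}\label{spec}

The growth of the potential restricts the lengths of the spectral gaps. We show that it imposes no other restriction on the spectrum or on its type.

\begin{theorem}\label{sp}
Let $\rho_1$ be a finite positive measure whose support $\Sigma$ is bounded below, and let $0\le p<\infty$. There is a potential $q\in S_p$ whose spectral measure has the same null sets as $\rho_1$ if and only if
\begin{equation}\label{gaps}
\dist(\l,\Sigma)=O(\l^{(1-\beta)/2}),\qquad\l\to+\infty,
\end{equation}
for every $\beta<2/p$. Such a potential exists in $\T$ if and only if \eqref{gaps} holds for some $\beta>0$.
\end{theorem}

We need a standard quadrature lemma.

\begin{lemma}\label{quad}
For each $n$ there is $\delta_n>0$ with the following property. If a finite positive measure $\tau$ on $[0,1]$ has $\delta_n$-dense support, then there is a bounded $f\ge0$ such that $\int Pf\,d\tau=\int_0^1P\,dt$ for all polynomials $P$ of degree at most $n$.
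\end{lemma}

\begin{proof}
The moment vectors of the measures $f\tau$ form a convex cone in $\R^{n+1}$. If it misses the moment vector of $dt$, separation gives a polynomial $P$ of degree at most $n$ with $\max_{[0,1]}|P|=1$, $P\ge0$ on $\supp\tau$, and $\int_0^1P\le0$. If this happened for arbitrarily dense supports, a limit of such polynomials would be nonzero and nonnegative on $[0,1]$, with nonpositive integral.
\end{proof}

\noindent\emph{Proof of Theorem \ref{sp}.}
Let $\tau$ be the image of $\rho_1|_{[0,\infty)}$ under $\l\mapsto\sqrt\l$. Condition \eqref{gaps} means that $\dist(t,\supp\tau)=O(t^{-\beta})$.

If $q\in S_p$, then $\mathcal P\to1$ in $\Omega_\beta$ for every $\beta<2/p$, by Theorem \ref{char}, Lemma \ref{lin} and \eqref{pois}. If $q\in\T$, the same holds for small $\beta$. Necessity follows from \eqref{gap} with $\eta=t^{-\beta}$.

Since $S_p\subset\T$, it is enough to prove sufficiency for $S_p$. Put
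$$
d(t)=e^{-t}+\sup_{r\ge t}\dist(r,\supp\tau).
$$
Starting from a large $t_0$, define $h_l=d(t_l)\log t_l$, $t_{l+1}=t_l+h_l$ and $J_l=[t_l,t_{l+1})$. Then $t_l\to\infty$, and $h_l=O(t_l^{-\beta})$ for every $\beta<2/p$. After $J_l$ is rescaled to unit length, the support of $\tau|_{J_l}$ is $O(1/\log t_l)$-dense. By Lemma \ref{quad}, there are bounded $f_l\ge0$ and integers $n_l\ge0$, $n_l\to\infty$, such that the measure $\sigma_l=f_l\tau-dt/\pi$ on $J_l$ annihilates all polynomials of degree at most $n_l$.

Let $\rho_2$ be the image of $2\sum_lf_l\tau|_{J_l}$ under $t\mapsto t^2$. Let $d\rho_3=ce^{-\l}d\rho_1$, with $c$ chosen so that the total mass is $2t_0/\pi$. The measure $\rho=\rho_2+\rho_3$ has the same null sets as $\rho_1$, and
$$
\phi(x)=-\frac{2\sin(t_0x)}{\pi x}+\int_{[0,\infty)}\cos(x\sqrt\l)\,d\rho_3+2\sum_l\int_{J_l}\cos(xt)\,d\sigma_l(t).
$$
The first two terms have bounded derivatives of all orders. By Taylor's formula, for fixed $n\le n_l$ the $j$-th derivative of the $l$-th term of the series is
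$$
O\Big(h_lt_l^j\min\big\{1,((1+|x|)h_l)^{n+1}\big\}\Big).
$$
Fix $j$ and $\beta<\beta'<2/p$. The terms with $t_l\le C(1+|x|)^{1/\beta}$ contribute $O((1+|x|)^{(j+1)/\beta})$. For the other terms $(1+|x|)h_l\lesssim t_l^{\beta-\beta'}$, so their sum is $O(1)$ if $n$ and then $C$ are chosen large. Thus the series converges in $C^\infty$, $\phi'\in S_p$, and
$$
\phi(0)=-\frac{2t_0}\pi+\rho_3([0,\infty))=-\rho_-.
$$
Theorem \ref{char} completes the proof. \qed

\begin{remark}
Every increasing unbounded sequence with bounded gaps is therefore the Neumann spectrum of a smooth potential that is $O(x^{2+\vep})$ for all $\vep>0$. An example is the sequence of distinct positive ordinates of the zeros of the Riemann zeta function. For an arithmetic progression, \eqref{gaps} fails when $\beta>1$, so no potential in $S_p$ with $p<2$ has this spectrum.
\end{remark}

\end{document}
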